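\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Short proofs for almost $k$-covers of hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many affine hyperplanes, none through the origin, does it take to cover each nonzero vertex of $\{0,1\}^n$ at least $k$ times? Clifton and Huang showed that the answer is $n+3$ for $k=3$ and $n\ge2$, and at least $n+k+1$ for $k\ge4$ and $n\ge3$. They also solved the fractional problem, by means of an LYM-type inequality for subset sums.

We give short, self-contained proofs of all these results. The lower bounds come from counting the roots of one polynomial in one variable, and the same argument gives the Sauermann--Wigderson bound $n+2k-3$ for all $n\ge k-1$. The subset-sum inequality comes from deleting one element of a random permutation.
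\end{abstract}

\section{Introduction}

A classical application of the polynomial method, due to Alon and F\"uredi \cite{AF}, states that $n$ affine hyperplanes are needed to cover the cube $Q^n=\{0,1\}^n$ with the exception of exactly one vertex. Clifton and Huang \cite{CH} studied this problem with multiplicities. An \emph{almost $k$-cover} of $Q^n$ is a multiset of affine hyperplanes in $\mathbb{R}^n$ such that none contains $\vec0$ and every other vertex lies on at least $k$ of them. Write $f(n,k)$ for the smallest size of an almost $k$-cover.

The following construction is from \cite{CH}. Take the hyperplanes $x_1=1,\dots,x_n=1$, and for $1\le t\le k-1$ add the hyperplane $x_1+\cdots+x_n=t$ with multiplicity $k-t$. A vertex with $t\ge1$ ones lies on $t$ hyperplanes of the first kind and, if $t<k$, on $k-t$ of the second kind. Hence
\begin{equation}\label{eq_upper}
f(n,k)\le n+\binom k2 .
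\end{equation}

In this paper we give simpler proofs of the three main theorems of \cite{CH}. The first one shows that \eqref{eq_upper} is sharp when $k=3$.

\begin{theorem}[Clifton and Huang]\label{thm_int}
We have $f(n,3)=n+3$ whenever $n\ge2$, and
$$n+k+1\le f(n,k)\le n+\binom k2$$
whenever $k\ge4$ and $n\ge3$.
\end{theorem}

The original proof applies the Punctured Combinatorial Nullstellensatz of Ball and Serra \cite{BS}, and then solves linear systems for the coefficients of a quadratic and of a quartic polynomial. Sauermann and Wigderson \cite{SW} later proved $f(n,k)\ge n+2k-3$ for $k\ge2$ and $n\ge2k-3$. Huang, Wang and Wang \cite{HWW} extended this to $n\ge k-1$, a range that implies Theorem \ref{thm_int}, and Menezes \cite{Men} solved the underlying polynomial problem in this range over every field. These three papers reduce polynomials to a normal form, compute the dimension of a space of reduced polynomials, and construct elements of that space in order to control their top-degree parts. Our proof of the bound $n+2k-3$ needs none of these steps and no Nullstellensatz. It uses only the binomial series and the fact that a polynomial of degree $k-1$ has fewer than $k$ roots.

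The second theorem concerns the linear relaxation. A \emph{fractional almost $k$-cover} gives a weight $w(H)\ge0$ to each affine hyperplane $H$ that avoids $\vec0$, so that the hyperplanes through any nonzero vertex have total weight at least $k$. Let $f^*(n,k)$ be the least possible value of $\sum_H w(H)$, and put $h_n=1+\frac12+\cdots+\frac1n$.

\begin{theorem}[Clifton and Huang]\label{thm_frac}
For all positive integers $n$ and $k$ we have $f^*(n,k)=h_nk$. Moreover, $f(n,k)=(h_n+o(1))k$ as $k\to\infty$ with $n$ fixed.
\end{theorem}

Behind it is the following relative of the Lubell--Yamamoto--Meshalkin inequality. For $\vec a\in\mathbb{R}^n$ and $S\subseteq[n]$, write $a(S)=\sum_{i\in S}a_i$.

\begin{theorem}[Clifton and Huang]\label{thm_lym}
Every $\vec a\in\mathbb{R}^n$ satisfies
$$\sum_{S\subseteq[n]:\ a(S)=1}\frac1{|S|\binom n{|S|}}\le1,$$
and equality holds if $\vec a\in Q^n\setminus\{\vec0\}$.
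\end{theorem}

The only earlier proof we know is that of \cite{CH}, which Das, Djaljapayan, Lin and Yu \cite{DDLY} refined to a stability theorem. It assigns to each set $S$ a family of orderings with constrained partial sums, shows that these families are disjoint, and bounds their sizes by a cycle lemma. The upper bound in Theorem \ref{thm_frac} is then a separate calculation with binomial coefficients. We observe that the left-hand side above is an average of $n$ sums of the same kind in dimension $n-1$. One induction then gives both the inequality and the equality, and these are the two halves of Theorem \ref{thm_frac}.

Section \ref{sec_int} proves Theorem \ref{thm_int}, and Section \ref{sec_frac} proves Theorems \ref{thm_lym} and \ref{thm_frac}. Neither section relies on a result from the literature. We close with some remarks, including a short proof of the stability theorem of \cite{DDLY}.

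\section{Almost $3$-covers and $4$-covers of the $n$-cube}\label{sec_int}

A polynomial $P$ \emph{vanishes to order $k$} at $\vec v$ if $P(\vec v+\vec x)$ has no monomial of degree less than $k$. We work with formal power series in one variable $z$, and set
$$s_i=\sqrt{1+iz}=\sum_{j\ge0}\binom{1/2}{j}i^jz^j\qquad(i=0,1,\dots,n).$$
Each $s_i$ has constant term $1$, so it is invertible, and $s_0=1$.

Our tool is the alternating sum over the cube, familiar from proofs of the Alon--F\"uredi theorem, taken here over the box $\prod_{i=1}^n\{\pm s_i\}$. It is the sum that appears in the coefficient formula of Laso\'n \cite{Las} and Karasev and Petrov \cite{KP}.

\begin{lemma}\label{lem_sum}
Let $r\ge0$ be an integer, and let $R\in\mathbb{R}[y_1,\dots,y_n]$ have degree at most $n+2r+1$. Then
\begin{equation}\label{eq_sum}
\frac1{s_1\cdots s_n}\sum_{\vec\varepsilon\in\{\pm1\}^n}\varepsilon_1\cdots\varepsilon_n\,R(\varepsilon_1s_1,\dots,\varepsilon_ns_n)
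\end{equation}
is a polynomial in $z$ of degree at most $r$.
\end{lemma}

\begin{proof}
By linearity we may take $R=y_1^{d_1}\cdots y_n^{d_n}$. Then \eqref{eq_sum} equals
$$\prod_{i=1}^n\frac{s_i^{d_i}-(-s_i)^{d_i}}{s_i},$$
which is zero unless every $d_i$ is odd. If $d_i=2m_i+1$ for all $i$, it equals $2^n\prod_i(1+iz)^{m_i}$, and $\sum_im_i\le r$ because $n+2\sum_im_i\le n+2r+1$.
\end{proof}

The next statement is due to \cite{SW} for $n\ge2k-3$ and to \cite{HWW} in general. Only the proof is new.

\begin{theorem}\label{thm_deg}
Let $k\ge2$ and $n\ge k-1$. If $P\in\mathbb{R}[x_1,\dots,x_n]$ vanishes to order $k$ at every point of $Q^n\setminus\{\vec0\}$ and $P(\vec0)\ne0$, then $\deg P\ge n+2k-3$.
\end{theorem}

\begin{proof}
Substitute $x_i=(1-y_i)/2$ and regard $P$ as a polynomial in $y_1,\dots,y_n$. The cube becomes $\{\pm1\}^n$, and the exceptional vertex becomes $\vec1=(1,\dots,1)$. Define
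$$F=\frac{P(s_1,\dots,s_n)}{s_1\cdots s_n}=c_0+c_1z+c_2z^2+\cdots,\qquad\text{so that }c_0=P(\vec1)\ne0.$$

Suppose that $\deg P\le n+2k-4$, and let $R$ be one of $P,\,y_1P,\dots,y_nP$. By Lemma \ref{lem_sum} with $r=k-2$, the coefficient of $z^{k-1}$ in \eqref{eq_sum} is zero. Every term of \eqref{eq_sum} with $\vec\varepsilon\ne\vec1$ is divisible by $z^k$, since $R$ vanishes to order $k$ at $\vec\varepsilon$ and each $\varepsilon_is_i-\varepsilon_i$ is divisible by $z$. The remaining term is $F,\,s_1F,\dots,s_nF$, respectively.

Therefore the coefficient of $z^{k-1}$ in $\sqrt{1+\lambda z}\cdot F$ vanishes for $\lambda=0,1,\dots,n$. This coefficient is
$$\sum_{j=0}^{k-1}\binom{1/2}{j}c_{k-1-j}\,\lambda^j,$$
a polynomial in $\lambda$ of degree $k-1$ with leading coefficient $\binom{1/2}{k-1}c_0\ne0$. It cannot have $n+1\ge k$ roots, so we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_int}]
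The upper bounds are given by \eqref{eq_upper}. For the lower bounds, multiply the degree-one polynomials that define the members of an almost $k$-cover. The product is nonzero at $\vec0$ and vanishes to order $k$ at the other vertices, and its degree is the size of the cover. Theorem \ref{thm_deg} thus gives $f(n,3)\ge n+3$ for $n\ge2$, and $f(n,4)\ge n+5$ for $n\ge3$. If $k\ge4$, discarding $k-4$ members of an almost $k$-cover leaves an almost $4$-cover. Hence for $n\ge3$,
$$f(n,k)\ge(n+5)+(k-4)=n+k+1.$$
\end{proof}

\section{Fractional covers of the $n$-cube}\label{sec_frac}

For nonempty $S\subseteq[n]$ and for $\vec a\in\mathbb{R}^n$, let
$$p(S)=\frac1{|S|\binom n{|S|}}=\frac{(|S|-1)!\,(n-|S|)!}{n!},\qquad E(\vec a)=\sum_{S:\ a(S)=1}p(S).$$
Exactly $(|S|-1)!\,(n-|S|)!$ permutations of $[n]$ have a cycle whose set of elements is $S$. Call $a(S)$ the \emph{$\vec a$-sum} of such a cycle. Then $E(\vec a)$ is the expected number of cycles with $\vec a$-sum $1$ in a uniformly random permutation of $[n]$.

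We use the standard way of building a permutation one element at a time, known as the Chinese restaurant process of Dubins and Pitman (see \cite{Pit}). For $n\ge2$, define vectors in $\mathbb{R}^{n-1}$ by
$$\vec a^{(j)}=(a_1,\dots,a_j+a_n,\dots,a_{n-1})\quad(1\le j<n),\qquad\vec a^{(n)}=(a_1,\dots,a_{n-1}).$$

\begin{lemma}\label{lem_avg}
If $n\ge2$ and $a_n\ne1$, then $\displaystyle E(\vec a)=\frac1n\sum_{j=1}^nE(\vec a^{(j)})$.
\end{lemma}

\begin{proof}
Every permutation $\sigma$ of $[n]$ arises from a unique pair $(\tau,j)$, with $\tau$ a permutation of $[n-1]$ and $j\in[n]$, as follows. If $j<n$, insert $n$ directly after $j$ in its cycle. If $j=n$, add $n$ as a fixed point. In both cases the $\vec a$-sums of the cycles of $\sigma$ are the $\vec a^{(j)}$-sums of the cycles of $\tau$, apart from one extra sum $a_n\ne1$ when $j=n$. So the sum $1$ occurs equally often for $\sigma$ and for $\tau$. Now average over $\tau$ and $j$.
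\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lym}]
We use induction on $n$, the case $n=1$ being clear. If all $a_i$ equal $1$, then the sets with $a(S)=1$ are the singletons, and $E(\vec a)=n\cdot\frac1n=1$. Otherwise, relabel the coordinates so that $a_n\ne1$. Lemma \ref{lem_avg} and the induction hypothesis give $E(\vec a)\le1$. If in addition $\vec a\in Q^n\setminus\{\vec0\}$, then $a_n=0$. Each $\vec a^{(j)}$ then lies in $Q^{n-1}\setminus\{\vec0\}$, and so $E(\vec a)=1$.
\end{proof}

As in \cite{CH}, the numbers $p(S)$ now serve as weights both for hyperplanes and for vertices. Let $\vec v_S$ be the indicator vector of $S$. The sets of size $t$ have total weight $1/t$, so $\sum_{S\ne\emptyset}p(S)=h_n$.

\begin{proof}[Proof of Theorem \ref{thm_frac}]
For each nonempty $S$, give weight $kp(S)$ to the hyperplane $H_S$ defined by $\sum_{i\in S}x_i=1$. The hyperplanes through a nonzero vertex $\vec a$ have total weight $kE(\vec a)$, which equals $k$ by Theorem \ref{thm_lym}. Hence $f^*(n,k)\le h_nk$.

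Conversely, a hyperplane $H$ that avoids $\vec0$ has an equation $\langle\vec a,\vec x\rangle=1$, so $\sum_{S:\,\vec v_S\in H}p(S)=E(\vec a)\le1$. Thus every fractional almost $k$-cover $w$ satisfies
$$\sum_Hw(H)\ge\sum_Hw(H)\sum_{S:\,\vec v_S\in H}p(S)=\sum_{S\ne\emptyset}p(S)\sum_{H\ni\vec v_S}w(H)\ge h_nk.$$

Finally, taking $\lceil kp(S)\rceil$ copies of each $H_S$ gives an almost $k$-cover. Therefore
$$h_nk=f^*(n,k)\le f(n,k)\le h_nk+2^n,$$
which proves the asymptotic formula.
\end{proof}

\section{Concluding remarks}

The proof in \cite{SW} ultimately rests on the nonvanishing of the Catalan number $C_{k-2}$. The same number appears in our leading coefficient, since
$$\binom{1/2}{k-1}=\frac{(-1)^kC_{k-2}}{2^{2k-3}}.$$
The closest precedent for our use of $\sqrt{1+\lambda z}$ is in \cite{Men}, where truncations of the Catalan generating function are used to construct a basis of the space of reduced vanishing polynomials. We use the series only as points at which to evaluate the given polynomial, and this is why no basis is needed.

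Lemma \ref{lem_avg} also gives a quick proof of the stability theorem of \cite{DDLY}. Call $\vec a\in\mathbb{R}^n$ \emph{tight} if its coordinates are integers, each at most $1$, with sum at least $1$.

\begin{theorem}[Das, Djaljapayan, Lin and Yu]
If $\vec a$ is tight, then $E(\vec a)=1$. Otherwise $E(\vec a)\le1-\frac1n$.
\end{theorem}

\begin{proof}
We use induction on $n$. As before, we may assume that $n\ge2$ and that some coordinate differs from $1$. If $\vec a$ is tight, relabel so that $a_n\le0$. Then every $\vec a^{(j)}$ is tight, and $E(\vec a)=1$.

If $\vec a$ is not tight, it is enough to relabel so that $a_n\ne1$ and at least $n-1$ of the vectors $\vec a^{(j)}$ are not tight. Indeed, Lemma \ref{lem_avg} then gives
$$nE(\vec a)\le1+(n-1)\Bigl(1-\frac1{n-1}\Bigr)=n-1.$$
If $\sum_ia_i<1$, take any $a_n\ne1$ and all $j<n$. Otherwise some coordinate $b$ is greater than $1$ or is not an integer. If a second coordinate differs from $1$, label it $a_n$, put $a_1=b$, and take all $j\ne1$. If all the other coordinates equal $1$, put $a_n=b$ and take all $j<n$.
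\end{proof}

Clifton and Huang conjectured that \eqref{eq_upper} is an equality for fixed $k$ and large $n$. To our knowledge this remains open for every $k\ge4$. The degree bound in Theorem \ref{thm_deg} is attained \cite{SW,HWW}, so a proof would have to use more about the product of the defining equations than its degree and its orders of vanishing on the cube.

\end{document}
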